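\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\kk}{\Bbbk}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
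\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{The Fontaine operator on Shimura varieties at infinite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the Fontaine operator on the locally analytic de Rham period sheaf of a Shimura variety at infinite level. It holds for every root system and every infinitesimal character, including singular and non-integral ones. Each graded component is the differential operator attached to an embedding of Verma modules, multiplied by a quotient of two products of Gamma factors. For modular curves this is Pan's identity with Qiu's constant.
\end{abstract}

\section{Introduction}
Fix a prime $p$ and write $\kk=\overline{\Q}_p$. A Hodge--Tate representation is de Rham exactly when a nilpotent operator introduced by Fontaine \cite{Fon} vanishes. Pan \cite[Theorem 1.2.10]{Pan} studied this operator $N_k$, in Hodge--Tate weights $0,k$, on the locally analytic functions of the modular curve at infinite level. He showed that it is a non-zero multiple of $I_{k-1}=d^k\circ\overline d^k$, where $d$ differentiates along the curve and $\overline d$ along the flag variety. By a computation at the cusps, Qiu \cite{Qiu} found the multiple:
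\begin{equation}\label{qiu}
N_k=\frac{1}{k!\,(k-1)!}\,I_{k-1}.
\end{equation}
Pan's method has been adapted to overconvergent forms \cite{J1} and to unitary Shimura curves \cite{QS}. Jiang has since constructed differential operators on general locally analytic Shimura varieties \cite{J2}, and has shown that their $B_\dr^+$-thickenings are modelled on Vinberg semigroups \cite[Theorem 1.6]{J3}. From this he obtained the analogue of Pan's identity for Hilbert modular varieties in regular algebraic weight \cite[Theorem 1.3]{J3}. In all these formulas the root system is a product of copies of $A_1$.

In this paper we extend \eqref{qiu}, with its exact constant, to all root systems and all infinitesimal characters.

Let $(\mathbf G,X)$ be a Shimura datum. As in \cite[\S1.1]{RC}, we assume that the center of $\mathbf G$ has no non-trivial $\Q$-anisotropic $\mathbb R$-split subtorus. This holds for data of Hodge type and for adjoint data, so it does not restrict the root system. Let $G=\mathbf G_\kk$, with Lie algebra $\g$, Cartan subalgebra $\h$, roots $\Phi\supset\Phi^+$, Weyl group $W$, and half sum of positive roots $\rho$. Let $\mu$ be the dominant cocharacter defining the Hodge filtration, so that $\Fil^j$ is the sum of the weight spaces of $\mu$-weight $\geq j$. Its derivative $H\in\h$ gives a grading $\g=\n_-\oplus\m\oplus\n_+$ in degrees $-1,0,1$. Let $M$ be the centralizer of $\mu$, with roots $\Phi_M$ and Weyl group $W_M$. We identify the centers of $U=U(\g)$ and $U(\m)$ with
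\[Z=\kk[\h^*]^W\subset Z_M=\kk[\h^*]^{W_M},\]
in such a way that both act on a highest weight module of weight $\nu-\rho$ by evaluation at $\nu$.

Let $\X_{K^p}$ be a toroidal compactification of the Shimura variety at infinite level. Let $\O^\la$ and $\B_n$ be the sheaves of sections of $\widehat\O$ and $\B_\dr^+/t^n$ that are locally analytic for both $\mathbf G(\Q_p)$ and the cyclotomic Galois action (see Section \ref{pre}). They carry commuting actions of $\g$ and of the Sen operator $\Theta$. On $\O^\la$ the action of $Z$ extends to a horizontal action of $Z_M$, whose $\nu$-eigenspace we denote by $\O^{\la,\nu}$.

Fix \emph{any} $\lambda\in\h^*$. Put $\Phi_\lambda=\{\alpha\in\Phi:\pair{\lambda,\alpha^\vee}\in\Z\}$, and choose a positive system $\Phi_\lambda^+$ on which $\pair{\lambda,\alpha^\vee}\geq0$. For $\eta$ in the orbit $WH$, choose $w\in W$ with $w\eta=H$ and put
\[\nu_\eta=w\lambda\bmod W_M,\qquad h_\eta=\pair{\lambda,\eta}-\pair{\rho,H},\qquad \ell(\eta)=\#\{\alpha\in\Phi^+_\lambda:\pair{\alpha,\eta}=-1\}.\]
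The $h_\eta$ are the eigenvalues of $\Theta$ on the $\lambda$-eigenspace of $Z$ in $\O^\la$. Let $\Xi\subset WH$ be the set of all $\eta$ for which $h_\eta$ lies in a given class modulo $\Z$. Let $h_0$ be the largest of these $h_\eta$, and take $n>h_0-h_\eta$ for all $\eta\in\Xi$. Define
\[D=\{f\in\B_n: Z\text{ acts on } f\text{ by }\lambda,\text{ and a power of }\Theta-h_0\text{ kills }f\},\qquad N=(\Theta-h_0)|_D.\]
This $N$ is the \emph{Fontaine operator}. For algebraic weights it is, up to a Tate twist, the operator of \cite{Pan,Qiu,J3}.

Write $\eta\to\eta'$ if $\eta'=\eta-\alpha^\vee$ for a simple root $\alpha$ of $\Phi_\lambda^+$ with $\pair{\alpha,\eta}=1$. For such an \emph{arrow}, and $w$ as above, put
\[k=\pair{\lambda,\alpha^\vee}\geq 0,\qquad \beta=w\alpha\in\Phi^+,\qquad \nu=w\lambda,\qquad \nu'=s_\beta\nu=\nu-k\beta .\]
Unless stated otherwise we take $w$ \emph{antidominant}, meaning that $w\Phi_\lambda^+\cap\Phi_M^+=\emptyset$. This can be arranged by multiplying $w$ on the left by an element of $W_M$. There is a normalized embedding of Verma modules $\iota:V(\nu')\to V(\nu)$, and it determines an \emph{intertwining operator}
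\[I_{\nu,\nu'}:\O^{\la,\nu}\to\O^{\la,\nu'}(k).\]
This operator has order $k$ along the Shimura variety and order $k$ along the flag variety, and it is the identity if $k=0$. It is defined by \eqref{defI} and \eqref{bracket} on the \emph{flat charts} of Lemma \ref{chart}. These are neighborhoods of classical points, and here they play the role that the cusps play in \cite{Qiu}.

Finally, let $\Gamma^*:\kk\to\kk^\times$ be any function with $\Gamma^*(0)=\Gamma^*(1)=1$ and $\Gamma^*(a+1)=a\Gamma^*(a)$ for $a\neq0$. Thus $\Gamma^*(k)=(k-1)!$ and $\Gamma^*(-k)=(-1)^k/k!$ for $k\geq1$. Put
\[\Gamma^*(\nu)=\prod_{\gamma\in\Phi^+}\Gamma^*(\pair{\nu,\gamma^\vee}).\]
The quotient $\Gamma^*(\nu')/\Gamma^*(\nu)$ does not depend on the choice of this function.

\begin{thm}\label{main}
For every $\lambda\in\h^*$ the following hold.
\begin{enumerate}
\item The sheaf $D$ has a natural finite decreasing filtration with $N\Fil^iD\subset\Fil^{i+1}D$ and
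\[\gr^iD\cong\bigoplus_{\eta\in\Xi,\ \ell(\eta)=i}\O^{\la,\nu_\eta}(h_0-h_\eta).\]
\item The component $N_{\eta,\eta'}$ of $N:\gr^iD\to\gr^{i+1}D$ is zero unless $\eta\to\eta'$. For every arrow, $I_{\nu,\nu'}$ extends uniquely from the flat charts to $\X_{K^p}$, and
\[N_{\eta,\eta'}=\frac{\Gamma^*(\nu')}{\Gamma^*(\nu)}\,I_{\nu,\nu'}.\]
\end{enumerate}
\end{thm}

For $\GL_2$ and $k\geq1$ there is one arrow. Our sign convention gives $I_{\nu,\nu'}=(-1)^kI_{k-1}$, and $\Gamma^*(-k)/\Gamma^*(k)=(-1)^k/(k!\,(k-1)!)$. So the theorem reduces to \eqref{qiu}.

\begin{example}
Let $G=\mathrm{GSp}_4$ and $\lambda=(a,b)$ with integers $a\geq b\geq0$. Write $c(j)=\Gamma^*(-j)/\Gamma^*(j)$. There are three arrows, of orders $b$, $a-b$, $b$, joining the weights $(b,a)$, $(-b,a)$, $(-a,b)$, $(-a,-b)$. The constants are
\[\frac{c(b)\,c(a+b)}{c(a-b)},\qquad \frac{c(a)\,c(a-b)}{c(b)},\qquad c(b).\]
In the irregular Hodge--Tate weights $0,0,a,a$, that is for $b=0<a$, the three components of $N$ are therefore the identity, $(a!\,(a-1)!)^{-2}I_{\nu,\nu'}$, and the identity.
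\end{example}

In a different normalization of the differential operator, the constant of \eqref{qiu} turns out to be universal. Let $F_i\in\n_-$ and $E^i\in\n_+$ be dual bases for an invariant form giving the long roots of each simple factor square length $2$. On a flat chart put $\Delta=\sum_i[F_i][E^i]$. Here $[F_i]$ is a derivative along the Shimura variety and $[E^i]$ is a derivative along the flag variety.

\begin{cor}\label{long}
Suppose that $\lambda$ is regular and that the root of the arrow $\eta\to\eta'$ is long, which is automatic in types $A$, $D$ and $E$. Let $\pr_{\nu'}$ be the projection to the generalized $\nu'$-eigenspace of $Z_M$. Then on every flat chart
\[N_{\eta,\eta'}=\frac{t^k}{k!\,(k-1)!}\;\pr_{\nu'}\circ\Delta^k .\]
\end{cor}

In Section \ref{app} we also show that in algebraic weight $N_{\eta,\eta'}$ restricts to an explicit multiple of a product of two classical BGG operators (Corollary \ref{bgg}), and we pass to cohomology (Corollary \ref{coh}). Our formulas concern the graded components of $N$. We prove no new classicality theorem.

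The proof identifies $N$ with the transpose of the nilpotent part of $H$ on a completion of $U$. We then deform $\lambda$, and find each component of $N$ as a residue of the inverse Shapovalov form. Several ideas come from earlier work. Extracting $N$ from the action of $Z$ is the method of \cite{Qiu}, and the coordinates on a flat chart are those of the big cell in Jiang's local model \cite{J3}. Obtaining $d$ from $\B_\dr^+/t^2$ is an idea that \cite{Pan} attributes to Rodr\'iguez Camargo. The deformation argument follows Soergel \cite{Soe} and Fiebig \cite{Fie}. Singular vectors appear as residues in, for instance, \cite{Mud}. Lemma \ref{norm} is an algebraic counterpart of the Gamma factors in the expansion of Whittaker functions \cite{Has}, and we claim no novelty for it.

\section{Preliminaries}\label{pre}

\subsection*{Verma modules}
Put $\p_\pm=\m\oplus\n_\pm$, with groups $P_\pm$. The algebras $\n_\pm$ are abelian. Choose Chevalley generators $E_\alpha,F_\alpha$ for the simple roots of $\Phi^+$. Let $\tau$ be the anti-involution of $U$ which fixes $\h$ and satisfies $\tau E_\alpha=-F_\alpha$.

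Let $V(\nu)$ and $V_M(\nu)$ be the Verma modules of $\g$ and $\m$ of highest weight $\nu-\rho$, with generator $v_\nu$. Then $V(\nu)=S(\n_-)\otimes V_M(\nu)$, and we call $S^a(\n_-)\otimes V_M(\nu)$ the part of \emph{depth} $a$. Restricted duals and contravariant forms $(\ ,\ )_\nu$ are taken with respect to $\tau$, with $(v_\nu,v_\nu)_\nu=1$. The form gives a map $\mathsf S:V(\nu)\to V(\nu)^\vee$. We use the following facts over extensions of $\kk$.
\begin{itemize}
\item[(A1)] $U(\m)$ is free over $Z_M$, and $Z_M$ is finite free over $Z$. The annihilator of $V_M(\nu)$ is generated by its intersection with $Z_M$ \cite[8.2.4, 8.4.3]{Dix}.
\item[(A2)] If $z\in Z_M$, if $Z_M$ acts on $Y$ by $\nu$, and if $Y'$ is a finite-dimensional representation of $M$, then $\prod_\gamma(z-z(\nu+\gamma))$ kills $Y'\otimes Y$. Here $\gamma$ runs over the weights of $Y'$ \cite{Kos}.
\item[(A3)] Homomorphisms between two Verma modules are unique up to a scalar. The module $V_M(\nu)$ is simple if and only if $\pair{\nu,\gamma^\vee}\notin\Z_{>0}$ for all $\gamma\in\Phi_M^+$. Let $\beta=\sum a_\alpha\alpha\in\Phi^+$ and $\pair{\nu,\beta^\vee}=k\in\Z_{>0}$. Then there is an embedding
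\[\iota:V(\nu')\to V(\nu),\qquad v_{\nu'}\mapsto\theta_{\beta,k}(\nu)v_\nu,\qquad \nu'=\nu-k\beta.\]
The Shapovalov element $\theta_{\beta,k}(\nu)$ is polynomial in $\nu$. It is normalized to become $\prod F_\alpha^{ka_\alpha}$ when the $F_\alpha$ are made to commute. If $\Phi_\nu=\{\pm\beta\}$, then the image of $\iota$ is $\ker\mathsf S$, the maximal proper submodule \cite[4.2, 4.8, 4.12, 5.3]{Hum}.
\end{itemize}
For $k=0$ we let $\iota$ be the identity.

For a $Z_M$-module $Q$, consider the $U$-bimodule
\[\U(Q)=(U/U\n_+)\otimes_{U(\m)}\bigl(U(\m)\otimes_{Z_M}Q\bigr)\otimes_{U(\m)}(U/\n_-U).\]
As a vector space it is $S(\n_-)\otimes(U(\m)\otimes_{Z_M}Q)\otimes S(\n_+)$, so $\U$ is exact. For a character $\nu$, the bimodule $\U(\nu)$ has a generator $\one$ which commutes with $\m$ and satisfies $\n_+\one=0=\one\n_-$.

Suppose that $V_M(\nu)$ is simple. Let $\one^\sharp$ be the composite $V(\nu)^\vee\to V_M(\nu)^\vee\cong V_M(\nu)\to V(\nu)$. This extends to a bimodule map $u\mapsto u^\sharp$ from $\U(\nu)$ to $\mathrm{Hom}(V(\nu)^\vee,V(\nu))$, which is injective by (A1).

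For an arrow with $w$ antidominant, both $V_M(\nu)$ and $V_M(\nu')$ are simple. We define $\mathsf I_{\nu,\nu'}\in\U(\nu)$ by
\begin{equation}\label{defI}
\mathsf I_{\nu,\nu'}^\sharp=\iota\circ\one^\sharp\circ\iota^\vee .
\end{equation}
Its existence is part of Proposition \ref{edge}. It is a non-zero element of $S^k(\n_-)U(\m)\one S^k(\n_+)$.

\subsection*{Period sheaves}
We regard $\X_{K^p}$ as a pro-Kummer-\'etale cover of a smooth toroidal compactification of neat level $K^pK_p$ over $\widehat{\overline\Q}_p$, as in \cite{RC}. Our sheaves live on its underlying topological space.

A section of $\widehat\O$ or $\B^+_\dr/t^n$ on a quasi-compact open set is called \emph{locally analytic} if the following holds for some finite extension $L/\Q_p$. It is fixed by $\Gal_{L_\infty}$, where $L_\infty=L(\mu_{p^\infty})$, and it is analytic for an open subgroup of $K_p\times\Gal(L_\infty/L)$. This defines the sheaves of $\kk$-algebras $\O^\la=\B_1$ and $\B_n$. The generator $\Theta$ of the Lie algebra of the Galois factor is normalized by $\Theta t=t$. We write $\O^\la(j)=t^j\O^\la$. As in \cite{Qiu}, the Fontaine operator with coefficients in $\widehat{\overline\Q}_p$ is by definition the linear extension of the operator on these decompleted sheaves.

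A \emph{frame} is a local section $b$ of $G(\B_n)$ whose reduction modulo $t$ lifts the Hodge--Tate period map $\pi_\HT:\X_{K^p}\to P_-\backslash G$. For $u\in U$ write $\Ad(b)^{-1}u=\sum b_i\otimes u_i\in\B_n\otimes U$, and put
\[\pair{u,f}_b=\sum b_i\cdot(u_if)\qquad(f\in\B_n).\]
We use four known results.
\begin{itemize}
\item[(G1)] The $t$-adic graded pieces of $\B_n$ are $\O^\la(j)$ for $0\leq j<n$. In particular, frames exist locally. See \cite[\S\S6--7]{RC}, and \cite[\S1 and Theorem 1.6]{J3} for this form.
\item[(G2)] The horizontal nilpotent algebra kills $\O^\la$. That is, $\pair{\n_-,f}_b\subset t\B_n$ \cite[\S1.1]{RC}.
\item[(G3)] On $\O^\la$ we have $\Theta=\pair{H,-}_b$ \cite[Theorem 7.2.1]{RC}. With our convention for $\mu$, the sign is forced by Lemma \ref{chart}.
\item[(G4)] The \'etale and de Rham $G$-torsors become isomorphic over $\O\B_{\dr,\log}$, compatibly with filtrations and connections \cite{DLLZ}. On graded pieces this identifies the Hodge $M$-torsor, up to a Tate twist, with the pullback of the tautological $M$-torsor along $\pi_\HT$ \cite[\S2.2]{RC}.
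\end{itemize}
If $b\in G(\O^\la)$ is pulled back from the flag variety, then $\Ad(b)^{-1}\p_-$ kills the entries of $b$. Hence $X\mapsto\pair{X,-}_b$ is an action of $\m$ on $\O^\la$, and $\pair{\n_-U,\O^\la}_b=0$. The resulting action of $Z_M$ is independent of $b$ and extends that of $Z$. This is the horizontal action.

\section{Explicit computations on Verma modules}

\subsection*{The norm of a singular vector}
Fix $\beta\in\Phi^+$ and $k\geq1$. Let $\mathsf P\subset\h^*$ be the hyperplane on which $l=\pair{\nu,\beta^\vee}-k$ vanishes. Extend $\theta_{\beta,k}$ from $\mathsf P$ to a polynomial function on $\h^*$ of the same weight.

Let $a,a'$ be polynomial families of vectors in $V(\nu)$ that lie in $\iota V(\nu')$ along $\mathsf P$. Then $(a,a')_\nu$ is divisible by $l$. The restriction of the quotient to $\mathsf P$ depends only on the restrictions of $a$ and $a'$, and it is contravariant. So there is a polynomial $\kappa_{\beta,k}$ on $\mathsf P$ with
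\begin{equation}\label{jantzen}
\frac{(a,a')_\nu}{l}\Big|_{\mathsf P}=\kappa_{\beta,k}(\nu)\,(\iota^{-1}a,\iota^{-1}a')_{\nu'}.
\end{equation}
For $j\in\Z$ we read $\Gamma(a+j)/\Gamma(a)$ as a rational function of $a$.

\begin{lem}\label{norm}
As rational functions on $\mathsf P$,
\[\kappa_{\beta,k}(\nu)=\frac{\Gamma^*(k)}{\Gamma^*(-k)}\prod_{\gamma\in\Phi^+\setminus\{\beta\}}\frac{\Gamma(\pair{\nu,\gamma^\vee})}{\Gamma(\pair{\nu',\gamma^\vee})}.\]
\end{lem}
\begin{proof}
Suppose that $\beta$ is simple. Then
\[(F_\beta^kv_\nu,F_\beta^kv_\nu)_\nu=(-1)^kk!\prod_{j=1}^k(\pair{\nu,\beta^\vee}-j),\]
so $\kappa_{\beta,k}=(-1)^kk!\,(k-1)!$. The factors of $\gamma$ and $s_\beta\gamma$ in the product are inverse to each other, so the formula holds.

Otherwise we use induction on the height. Choose a simple root $\alpha$ with $\pair{\beta,\alpha^\vee}>0$. Put $\beta_1=s_\alpha\beta$, $\nu_1=s_\alpha\nu$ and $d=k\pair{\beta,\alpha^\vee}$. Fix an integer $j\geq1$, and consider in the variable $\nu_1$ the hyperplanes $\mathsf P_1,\mathsf P_2$ with equations
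\[l_1=\pair{\nu_1,\beta_1^\vee}-k,\qquad l_2=\pair{\nu_1,\alpha^\vee}-j.\]
On their intersection we have
\[F_\alpha^{j+d}\,\theta_{\beta_1,k}(\nu_1)=\theta_{\beta,k}(s_\alpha\nu_1)\,F_\alpha^j,\]
because both sides give the normalized embedding $V(\nu')\to V(\nu_1)$. So there is a polynomial family $a$ in $V(\nu_1)$ which is given by the left side on $\mathsf P_1$ and by the right side on $\mathsf P_2$. Its norm is divisible by $l_1l_2$. We evaluate the quotient on $\mathsf P_1\cap\mathsf P_2$ by applying \eqref{jantzen} twice, in the two possible orders. This gives
\[\kappa_{\beta_1,k}(\nu_1)\,\kappa_{\alpha,j+d}=\kappa_{\alpha,j}\,\kappa_{\beta,k}(\nu).\]
As $j$ varies, these intersections are Zariski dense in $\mathsf P_1$. Hence
\[\kappa_{\beta,k}(\nu)=\kappa_{\beta_1,k}(\nu_1)\,\frac{\Gamma(-j)\,\Gamma(j+d)}{\Gamma(-j-d)\,\Gamma(j)}\qquad\text{with } j=\pair{\nu_1,\alpha^\vee}\]
on all of $\mathsf P_1$. The stated product obeys the same recursion, since $s_\alpha$ permutes $\Phi^+\setminus\{\alpha\}$.
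\end{proof}

\subsection*{A deformed bimodule}
Let $R$ be the completed local ring of $\h^*$ at $\lambda$, with universal point $\tilde\lambda=\lambda+\epsilon$ and fraction field $K$. Put $\epsilon_\eta=\pair{\epsilon,\eta}$ and $\epsilon_\alpha=\pair{\epsilon,\alpha^\vee}$. For $w\eta=H$, let $R_\eta$ and $K_\eta$ denote $R$ and $K$ with $Z_M$ acting through $w\tilde\lambda$. Then $H\in Z_M$ acts on $R_\eta$ by $h_\eta+\epsilon_\eta$.

Let $\succ$ be the partial order on $\Xi$ generated by $\eta\succ\eta-\alpha^\vee$ for $\alpha\in\Phi_\lambda^+$ with $\pair{\alpha,\eta}=1$. Such a step lowers $h_\eta$ by $\pair{\lambda,\alpha^\vee}\geq0$. It raises $\ell$ by the height of $\alpha^\vee$, because $\ell(\eta)+\frac12\sum_{\gamma\in\Phi_\lambda^+}\pair{\gamma,\eta}$ is invariant under the Weyl group of $\Phi_\lambda$. In particular it raises $\ell$ by one exactly when it is an arrow. We call a total order on $\Xi$ \emph{admissible} if $\eta$ precedes $\eta'$ whenever $\eta\succ\eta'$. We call $S\subset\Xi$ \emph{upper} if it is an initial segment of an admissible order.

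The ring $\HH=Z_M\otimes_ZR$ embeds in $\prod_{\eta\in WH}R_\eta$. Let $\Phi_0$ be the set of roots orthogonal to $\lambda$, and $\Phi_0^+=\Phi_0\cap\Phi_\lambda^+$. The local factors of $\HH$ correspond to the orbits of the Weyl group of $\Phi_0$ on $WH$. By Borel's presentation, each factor is the completed torus-equivariant cohomology of a flag variety for $\Phi_0^\vee$, with that orbit as its set of fixed points. The Schubert classes \cite{KK} therefore give an $R$-basis $(\xi_\eta)$ of $\HH$ with the following properties. The class $\xi_\eta$ is supported on the points $\eta''\succeq\eta$ in the orbit of $\eta$, and its value at $\eta$ is
\[e_\eta=\prod_{\gamma\in\Phi_0^+,\ \pair{\gamma,\eta}=1}\epsilon_\gamma .\]
Let $\HH_h$ be the product of the local factors on which $h_\eta=h$.

Put $U_R=U\otimes_ZR$. By the Poincar\'e--Birkhoff--Witt theorem and (A1),
\[\n_-^aU_R/\n_-^{a+1}U_R=S^a(\n_-)\otimes\bigl(U(\m)\otimes_{Z_M}\HH\bigr)\otimes S(\n_+).\]
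On this space left multiplication by $H$ is given by $H-a\in\HH$. By Hensel's lemma, $U_R/\n_-^aU_R$ is thus a direct sum of components indexed by the eigenvalues $c\in\kk$ of $H$ modulo $\epsilon$. For fixed $c$ the component is independent of $a\gg0$. Call it $A_{R,c}$, and let $1_c$ be the component of $1$. Then
\[A_R=\bigoplus_{c\in h_0+\Z}A_{R,c}\]
is a $U$-bimodule. The map $N_A$, given on $A_{R,c}$ by left multiplication by $H-c$, is a bimodule endomorphism.

For $h\in h_0+\Z$, let $A_R^{\geq h}$ be the sum over $c$ of the $c$-components of $\n_-^{h-c}U_R$, where $\n_-^aU_R=U_R$ for $a\leq0$. These are sub-bimodules. They form a finite filtration, and the formula above gives
\begin{equation}\label{HTfil}
A_R^{\geq h}/A_R^{\geq h+1}=\U(\HH_h),
\end{equation}
with $1_h$ corresponding to $1\in\HH_h$. In particular $A_R$ is $R$-free. On \eqref{HTfil}, $N_A$ acts through $H-h\in\HH_h$. The $\epsilon_\eta$ are distinct, so $A_R\otimes_RK$ is the direct sum of the $\epsilon_\eta$-eigenspaces of $N_A$ for $\eta\in\Xi$, and \eqref{HTfil} identifies the $\eta$-th eigenspace with $\U(K_\eta)$. Let $\pi_\eta:A_R\to\U(K_\eta)$ be the projection. For $S\subset\Xi$ put
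\[A_{R,S}=\{u\in A_R:\pi_\eta(u)=0\text{ for all }\eta\notin S\}.\]

\begin{lem}\label{link}
Let $\eta\neq\eta'$ and $\q=(\epsilon_\eta-\epsilon_{\eta'})$. If there is a non-zero $R$-linear bimodule map $\U(R_{\eta'})\to\U(R_\eta/\q)$, then $\eta'=s_\alpha\eta$ for some $\alpha\in\Phi_\lambda$.
\end{lem}
\begin{proof}
Choose $w,w'$ with $w\eta=w'\eta'=H$. The image of $\one$ is an eigenvector for the left action of $Z_M$, with eigenvalue $w'\tilde\lambda$. By (A2), after changing $w'$ by an element of $W_M$, we have $w'\tilde\lambda\equiv w\tilde\lambda-\gamma\pmod\q$ with $\gamma\in\Z\Phi$. Comparing linear terms, $w^{-1}w'$ fixes a hyperplane pointwise. It sends $\eta'$ to $\eta$, so it is a reflection $s_\alpha$. Comparing constant terms, $\pair{\lambda,\alpha^\vee}\alpha\in\Z\Phi$. Hence $\alpha\in\Phi_\lambda$.
\end{proof}

\begin{prop}\label{flag}
If $S$ and $S\sqcup\{\eta\}$ are upper, then $e_\eta^{-1}\pi_\eta$ induces an isomorphism
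\[A_{R,S\sqcup\{\eta\}}/A_{R,S}\cong\U(R_\eta).\]
\end{prop}
\begin{proof}
We prove this for all initial segments of each admissible order. For an admissible order along which $h_\eta$ is non-increasing, it follows from \eqref{HTfil} and the triangular basis $(\xi_\eta)$.

Any two admissible orders are related by a sequence of exchanges of consecutive incomparable elements. So suppose that the claim holds for an order in which $S$ is followed by $\eta$ and then $\eta'$, with $\eta,\eta'$ incomparable. Then $Q=A_{R,S\sqcup\{\eta,\eta'\}}/A_{R,S}$ is an extension of $\U(R_{\eta'})$ by $\U(R_\eta)$. The map $N_A-\epsilon_{\eta'}$ sends $Q$ into $\U(R_\eta)$, and it is multiplication by $\epsilon_\eta-\epsilon_{\eta'}$ there. Modulo this element it factors through $\U(R_{\eta'})$, so it vanishes by Lemma \ref{link}. Thus $(N_A-\epsilon_{\eta'})/(\epsilon_\eta-\epsilon_{\eta'})$ is a projector on $Q$. So $Q$ is the direct sum of its two eigenspaces, and the claim holds for the exchanged order.
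\end{proof}

We drop the subscript $R$ for the specialization at $\epsilon=0$. All the quotients above are $R$-free, so the $A_S$, for $S$ upper, are sub-bimodules of $A$. Moreover $A_{S\sqcup\{\eta\}}/A_S=\U(\nu_\eta)$. We denote the generator of this quotient by $\one_\eta$. Writing $A_{\leq i}$ for $A_{\{\ell\leq i\}}$, we get
\[A_{\leq i}/A_{\leq i-1}=\bigoplus_{\ell(\eta)=i}\U(\nu_\eta),\qquad N_AA_{\leq i}\subset A_{\leq i-1}.\]

\begin{prop}\label{edge}
Let $\ell(\eta')=\ell(\eta)+1$, and let $c_{\eta,\eta'}\in\U(\nu_\eta)$ be the $\eta$-component of $N_A\one_{\eta'}$. It is zero unless $\eta\to\eta'$. For an arrow, $\mathsf I_{\nu,\nu'}$ exists and
\[c_{\eta,\eta'}=\frac{\Gamma^*(\nu')}{\Gamma^*(\nu)}\,\mathsf I_{\nu,\nu'}.\]
\end{prop}
\begin{proof}
Put $S=\{\ell\leq\ell(\eta)\}$ and $\q=(\epsilon_\eta-\epsilon_{\eta'})$. Choose $a\in A_{R,S\sqcup\{\eta'\}}$ with $\pi_{\eta'}(a)=e_{\eta'}\one$. Then $(N_A-\epsilon_{\eta'})a\in A_{R,S}$, so $c_{\eta,\eta'}$ is the specialization of
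\[\tilde c=e_\eta^{-1}(\epsilon_\eta-\epsilon_{\eta'})\,\pi_\eta(a)\in\U(R_\eta).\]
Changing $a$ by an element of $A_{R,S}$ does not change $\tilde c$ modulo $\q$. So $\one\mapsto\tilde c$ defines a bimodule map $\U(R_{\eta'})\to\U(R_\eta/\q)$. By Lemma \ref{link} and the condition on $\ell$, this map is zero unless $\eta\to\eta'$.

Now consider an arrow, so that $\q=(\epsilon_\alpha)$. For the moment let $w$ be any element with $w\eta=H$. Put $\tilde\nu=w\tilde\lambda$ and $\tilde\nu'=s_\beta\tilde\nu$. We work over $R_\q$, and $\equiv$ means congruence modulo $\q$. Over the residue field of $R_\q$ the only integral roots of $\tilde\nu$ are $\pm\beta$. So $V_M(\tilde\nu)$ and $V_M(\tilde\nu')$ are simple there, and $\sharp$ is defined over $R_\q$.

\emph{The shape of $\tilde c$.} Modulo $\q$, the element $\tilde c$ commutes with $\m$, has depth $k$, and satisfies $\n_+\tilde c=0=\tilde c\,\n_-$. An $\n_+$-invariant vector of positive depth generates a proper submodule. So by (A3) the image of $\tilde c^\sharp$ lies in $\iota V_M(\tilde\nu')$; for $k=0$ this is clear. The same applies to the transpose of $\tilde c^\sharp$. Since $V_M(\tilde\nu')$ is simple, there is a scalar $r$ with
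\begin{equation}\label{shape}
\tilde c^\sharp\equiv r\;\iota\circ\one^\sharp\circ\iota^\vee .
\end{equation}

\emph{The scalar $r$.} Since $\n_-^jU$ maps a Verma module into its part of depth $\geq j$, the bimodule $A_R$ acts on $V(\tilde\nu)$ and $V(\tilde\nu')$ over $R$. Modulo $\q$ these actions commute with $\iota$. An element $u$ acts on $V(\tilde\nu)$ as $\pi_\eta(u)^\sharp\circ\mathsf S$. Indeed, both sides are bimodule maps in $u$ that kill the other eigenspaces of $N_A$, and both send $1_{h_\eta}$ to the projection onto depth $0$. In the same way $a\,v_{\tilde\nu'}=e_{\eta'}v_{\tilde\nu'}$. Let $v\in V(\tilde\nu)$ be a weight vector lifting $\iota v_{\tilde\nu'}$. Then
\begin{equation}\label{test}
\tilde c^\sharp\,\mathsf Sv=e_\eta^{-1}\epsilon_\alpha\,av,\qquad av\equiv e_{\eta'}v .
\end{equation}

If $k=0$, then $\alpha\in\Phi_0^+$ and $s_\alpha$ permutes $\Phi_0^+\setminus\{\alpha\}$. Hence $e_\eta/\epsilon_\alpha\equiv e_{\eta'}$, and $r=1$.

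If $k>0$, then $e_\eta$ is a unit in $R_\q$. We have $\mathsf Sv=\epsilon_\alpha\phi$, where $\phi(v)\equiv\kappa_{\beta,k}(\tilde\nu)$ by \eqref{jantzen}. Dividing \eqref{test} by $\epsilon_\alpha$ and using \eqref{shape}, we find
\begin{equation}\label{r}
\tilde c^\sharp\phi\equiv\frac{e_{\eta'}}{e_\eta}\,v,\qquad r=\frac{e_{\eta'}}{e_\eta\,\kappa_{\beta,k}(\tilde\nu)} .
\end{equation}

\emph{Specialization.} Let $k>0$. For $\gamma\in\Phi^+\setminus\{\beta\}$ put $\varepsilon(\gamma)=\pair{w\epsilon,\gamma^\vee}$, which is non-zero modulo $\q$. Let $\delta_\gamma(\nu)$ be $1$ if $\pair{\nu,\gamma^\vee}\in\Z_{\leq0}$, and $0$ otherwise. By Lemma \ref{norm},
\[r=\frac{\Gamma^*(\nu')}{\Gamma^*(\nu)}\cdot\frac{e_{\eta'}}{e_\eta}\prod_{\gamma\in\Phi^+\setminus\{\beta\}}\varepsilon(\gamma)^{\delta_\gamma(\nu)-\delta_\gamma(\nu')}\cdot(1+O(\epsilon)),\]
where the last factor is a unit of $R/\q$.

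The positive systems $\Psi=w\Phi_\lambda^+$ and $\Psi'=ws_\alpha\Phi_\lambda^+$ differ only in $\pm\beta$. If $\gamma\in-\Psi$, then $\delta_\gamma(\nu)=\delta_\gamma(\nu')=1$. If $\gamma\in\Psi$, then $\delta_\gamma(\nu)=1$ exactly when $\pair{\nu,\gamma^\vee}=0$, and likewise for $\nu'$. If $\lambda$ is regular, it follows that the product and $e_{\eta'}/e_\eta$ are both $1$, for any $w$.

If $w$ is antidominant, then $\Psi\cap\Phi^+=\{\gamma\in\Psi:\pair{\gamma,H}=1\}$, and similarly for $\Psi'$. So the roots in $\Psi$ contribute $e_\eta$ to the numerator of the product, and $e_{\eta'}$ modulo $\q$ to its denominator. In both cases $r$ is a unit of $R/\q$, with value $\Gamma^*(\nu')/\Gamma^*(\nu)$ at $\epsilon=0$.

For antidominant $w$ the maps $\sharp$ are defined over $R$. So \eqref{shape} holds over $R/\q$, and we may put $\epsilon=0$ in it.
\end{proof}

\section{Explicit computations at classical points}

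\begin{lem}\label{chart}
Every point of $\X_{K^p}$ above a $\kk$-point of the open Shimura variety has a neighborhood, called a \emph{flat chart}, with the following structure. The de Rham torsor has a horizontal trivialization, in which the comparison isomorphism of \textup{(G4)} is
\[g=e^x\,m\,\mu(t)^{-1}e^y\,g_0 .\]
Here $g_0\in G(\kk)$, and $x,m,y$ are sections of $\n_-,M,\n_+$ over $\varprojlim_n\B_n$. Modulo $t$, $x$ is a system of coordinates on the Shimura variety and $y$ is one on the flag variety. The section $b_0=e^yg_0$ is a frame, and $\Theta y=0$. For $F\in\n_-$, $X\in\m$ and $E\in\n_+$ we have
\[\pair{F,x}_{b_0}=t\,\Ad(m)F,\qquad \pair{X,m}_{b_0}=mX,\qquad \pair{E,y}_{b_0}=E,\]
and each of these three derivations kills the other two coordinates.
\end{lem}
\begin{proof}
On a small polydisc around the $\kk$-point, the de Rham torsor has a horizontal trivialization over a finite extension $L$ of $\Q_p$. We can choose it so that the Hodge filtration is $e^{x_0}P_+\in G/P_+$, with $x_0$ vanishing at the center. By the Kodaira--Spencer isomorphism, $x_0$ is a system of coordinates after shrinking.

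The comparison isomorphism $g$ is horizontal, so it lies in $G(\B_\dr)$. It is fixed by $\Gal_L$, and $\gamma\in K_p$ sends it to $g\gamma$. Compatibility with the filtrations says that $\mu(t)e^{-x_0}g\in G(\Fil^0\O\B_\dr)$. Pro-\'etale locally, $\O\B^+_\dr$ is a power series ring over $\B_\dr^+$ \cite[Proposition 6.10]{Sch}. Setting the variables to zero gives
\[g=e^{x_1}\mu(t)^{-1}b,\qquad b\in G(\B_\dr^+),\]
where $x_1$ lifts $x_0$. By the definition of the Hodge--Tate filtration, $b$ lifts $\pi_\HT$.

Choose $g_0$, and shrink the neighborhood, so that $\pi_\HT$ takes values in the cell $P_-e^{\n_+}g_0$. Then $b=e^{x_2}me^yg_0$, and we obtain the factorization with $x=x_1+tx_2$. The factorization is unique, so these sections glue. Uniqueness also shows that $x$, $y$ and $m\mu(t)^{-1}$ are fixed by an open subgroup of $\Gal_L$.

For $\gamma\in K_p$ near $1$, write $e^yg_0\gamma=e^{x'}m'e^{y'}g_0$. The entries $x',m',y'$ are analytic in $\gamma$, and $\gamma$ sends $(x,m,y)$ to $(x+t\Ad(m)x',mm',y')$. This proves local analyticity. The last formulas follow from $\pair{\xi,g}_{b_0}=e^xm\mu(t)^{-1}\xi b_0$ for $\xi\in\g$.
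\end{proof}

The next lemma replaces the $q$-expansion principle.

\begin{lem}\label{principle}
A section of $\B_n$ on an open set is zero if it vanishes on all flat charts contained in that set.
\end{lem}
\begin{proof}
By (G1) we may take $n=1$. A non-zero section of $\widehat\O$ is invertible on a non-empty open set. Such a set contains the preimage of a non-empty open set at finite level, and so it contains a flat chart.
\end{proof}

On a flat chart we omit the subscript $b_0$. For $\xi\in\p_-$, $E\in\n_+$ and $u\in U$ we have
\begin{equation}\label{rules}
\begin{gathered}
\pair{\xi u,f}=\pair{\xi,\pair{u,f}},\qquad \pair{uE,f}=\pair{E,\pair{u,f}}=\pair{u,\pair{E,f}},\\
\Theta\pair{u,f}=\pair{u,\Theta f}.
\end{gathered}
\end{equation}
The first and last identities hold because $\pair{\xi,-}$ and $\Theta$ kill $y$. For the middle ones, note that $\Ad(b_0)^{-1}E$ is constant, and that it differentiates the coefficients of $\Ad(b_0)^{-1}u$ into those of $-\Ad(b_0)^{-1}[E,u]$.

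Let $[X]$ and $[E]$ be the derivations $\pair{X,-}$ and $\pair{E,-}$ of $\O^\la$. By (G2), $\pair{F,-}$ induces a map $\O^\la\to t\B_2=\O^\la(1)$, which we write as $t[F]$. By Lemma \ref{chart} and the chain rule, on convergent power series in the coordinates, $[F]$ is the derivative in $x$ in the direction $\Ad(m)F$, and $[E]$ is the derivative in $y$ in the direction $E$. For $\GL_2$ these are $d$ and $\overline d$. By \eqref{rules}, each $u\in\U(\nu)$ defines an operator $[u]$ on $\O^{\la,\nu}$ with values in $\O^\la$. Explicitly, for $X\in U(\m)$ we set
\begin{equation}\label{bracket}
[F_1\cdots F_aX\one E_1\cdots E_j]=[F_1]\cdots[F_a][X][E_1]\cdots[E_j],\qquad I_{\nu,\nu'}=t^k\,[\mathsf I_{\nu,\nu'}].
\end{equation}

Let $f\in D$, and let $U_\lambda=U\otimes_Z\kk$ be the quotient of $U$ defined by $\lambda$. By \eqref{rules} and (G2),
\begin{equation}\label{cont}
\pair{\n_-^aU,f}\subset t^a\B_n .
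\end{equation}
So $\pair{-,f}$ factors through $U_\lambda/\n_-^nU_\lambda$, and hence it is defined on $A$.

\begin{prop}\label{transpose}
On a flat chart, let $f\in D$ and $u\in A_c$. Then $\pair{u,f}$ lies in $t^{h_0-c}\B_n$, and it is zero if it lies in $t^{h_0-c+1}\B_n$ or if $c>h_0$. Moreover
\[\pair{u,Nf}=\pair{N_Au,f},\qquad f=\sum_{c\in h_0+\Z}\pair{1_c,f}.\]
\end{prop}
\begin{proof}
The operator $\mathcal E=\Theta-\pair{H,-}$ commutes with $\Theta$. By (G3) it acts on $t^j\B_n/t^{j+1}\B_n$ by $j$. It is therefore semisimple on $\B_n$, and its $j$-eigenspace maps isomorphically onto this graded piece.

By \eqref{rules}, $\pair{u,f}$ is a generalized eigenvector of $\Theta$ with eigenvalue $h_0$, and of $\pair{H,-}$ with eigenvalue $c$. So $\mathcal E$ acts on it by $h_0-c$. This proves the first assertion, and it gives
\[\pair{u,Nf}=(\Theta-h_0)\pair{u,f}=\pair{(H-c)u,f}.\]
The same argument shows that the components of $1$ with $c\notin h_0+\Z$ pair to zero with $f$. The last formula follows, since $f=\pair{1,f}$.
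\end{proof}

We now pass from flat charts to all of $\X_{K^p}$, including the boundary.

\begin{lem}\label{global}
The inclusion \eqref{cont} holds for every frame $b$. For $S$ upper, the subsheaf
\[D_S=\{f\in D:\pair{A_S,f}_b=0\}\]
is independent of $b$. Suppose that $S\sqcup\{\eta\}$ is also upper, and put $j=h_0-h_\eta$. Then $f\mapsto\pair{\one_\eta,f}_b\bmod t^{j+1}$ is independent of $b$, and it defines an injection
\[\sigma_\eta:D_S/D_{S\sqcup\{\eta\}}\to\O^{\la,\nu_\eta}(j).\]
\end{lem}
\begin{proof}
By Lemma \ref{principle} we may work on a flat chart. First take $b=b_0$ and $f\in D_S$. The pairing with $f$ is defined on $\U(\nu_\eta)=A_{S\sqcup\{\eta\}}/A_S$, and $\one_\eta$ has a representative in $A_{h_\eta}$. By Proposition \ref{transpose}, $\pair{\one_\eta,f}$ lies in $t^j\B_n$ and is determined by its leading term $\sigma_\eta(f)$. By \eqref{rules}, this term lies in $\O^{\la,\nu_\eta}(j)$, and
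\begin{equation}\label{lead}
\pair{u,f}\equiv t^a[u]\,\sigma_\eta(f)\pmod{t^{j+a+1}}\qquad\text{for }u\in S^a(\n_-)U(\m)\one_\eta S(\n_+).
\end{equation}
The same rules show that $\pair{\one_\eta,f}=0$ implies $f\in D_{S\sqcup\{\eta\}}$.

A general frame is $b=qb_0$ with $q\bmod t\in P_-$. So we can write $q^{-1}=e^Em'e^F$ with $E\in t\B_n\otimes\n_+$, $m'\in M(\B_n)$ and $F\in\B_n\otimes\n_-$. We have $\pair{u,f}_b=\pair{\Ad(q)^{-1}u,f}$, where the pairing is extended $\B_n$-linearly. Since $\n_+\n_-^aU\subset\n_-^{a-1}U$, the operator $\Ad(q)^{-1}$ preserves each submodule
\[\mathcal J_a=\sum_{i=0}^at^{i}\B_n\otimes\n_-^{a-i}U_\lambda .\]
This proves \eqref{cont} for $b$.

The pairing factors through $(\B_n\otimes U_\lambda)/\mathcal J_n$. On this quotient, left and right multiplication by $E$ and by $F$ are defined and locally nilpotent. (For right multiplication by $F$, use that $\mathrm{ad}\,F$ is locally nilpotent.) So $\Ad(e^E)$ and $\Ad(e^F)$ are given there by locally finite sums of such multiplications. The sub-bimodule $A_S$ is also stable under the connected group $M$. Hence $\Ad(q)^{\pm1}$ preserves the image of $\B_n\otimes A_S$, and $D_S$ is independent of $b$.

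Finally, $M$ fixes $\one_\eta$ and $\one_\eta\n_-=0$. So $\Ad(q)^{-1}\one_\eta-\one_\eta$ lies in $t\B_n\otimes\U(\nu_\eta)+\B_n\otimes\n_-\U(\nu_\eta)$. By \eqref{lead} it pairs with $f$ into $t^{j+1}\B_n$.
\end{proof}

To prove that $\sigma_\eta$ is surjective we must solve invariant differential equations in $\O^\la$. We use power series expansions in the manner of Berger and Colmez \cite{BC}.

\begin{lem}\label{inj}
The stalks of $\O^\la$ are injective modules over $Z_M$ and over $Z$.
\end{lem}
\begin{proof}
Fix a point $z$ and a frame $b\in G(\O_z^\la)$ pulled back from the flag variety, so that $\m$ acts on $\O_z^\la$. By (A1) it is enough to prove injectivity over $U(\m)$. By Baer's criterion we must extend a $U(\m)$-linear map $\varphi:J\to\O^\la_z$, defined on a left ideal $J$, to $U(\m)$.

The ideal $J$ is finitely presented. So all the data are defined over a finite extension $L$ of $\Q_p$. Over $L$, the map $\varphi$ takes values in the Banach algebra $\mathcal B$ of sections on a fixed neighborhood of $z$ that are analytic for a fixed open subgroup, and $\m$ acts on $\mathcal B$ by bounded derivations. For a small enough Lie lattice $\m_0$ of $\m$ over $\O_L$, the space $\mathcal B$ is a Banach module over $\widehat U=\widehat{U(\m_0)}[1/p]$. This algebra is noetherian and flat over $U(\m)$, and its left ideals are closed \cite[\S3]{Ber}. Hence $\varphi$ extends to a continuous $\widehat U$-linear map $\widehat UJ\to\mathcal B$. Closed subspaces of a Banach space over $L$ are complemented, so it extends further to a continuous $L$-linear map $\psi:\widehat U\to\mathcal B$. For $u\in U(\m)$ put
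\[\psi_u(\gamma)=\gamma^{-1}\psi(\gamma u),\qquad\gamma\in\exp(p^2\m_0).\]
This is a convergent power series in $\log\gamma$ with coefficients in $\mathcal B$. If $u\in J$, it is the constant $\varphi(u)$.

By (G4), the frame $b$ gives a section $m$ of the Hodge $M$-torsor over $\O_z^\la$, and $\pair{X,m}_b=mX$ for $X\in\m$. The functions from finite level are dense in the completed residue field at $z$. Since the torsor is smooth, Hensel's lemma provides sections $m_0$ at finite level that are arbitrarily close to $m$ at $z$. Write $m=m_0e^\zeta$. After shrinking the neighborhood and then the open subgroup, the analytic norm of $\zeta$ is as small as we please. So we may substitute $\zeta$ for $\log\gamma$, and define $\tilde\varphi(u)=\psi_u(e^\zeta)\in\O^\la_z$.

The map $\tilde\varphi$ extends $\varphi$. Since $\pair{X,e^\zeta}_b=e^\zeta X$, the chain rule gives
\[\pair{X,\tilde\varphi(u)}_b=(X\psi_u)(e^\zeta)+(-X\psi_u+\psi_{Xu})(e^\zeta)=\tilde\varphi(Xu).\]
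So $\tilde\varphi$ is $U(\m)$-linear.
\end{proof}

\begin{prop}\label{onto}
The maps $\sigma_\eta$ of Lemma \ref{global} are isomorphisms.
\end{prop}
\begin{proof}
We argue along admissible orders, as in Proposition \ref{flag}. Start with one along which $h_\eta$ is non-increasing. Fix $h$, and put $j=h_0-h$ and $S=\{\eta:h_\eta>h\}$, so that $A_S=A^{\geq h+1}$. Proposition \ref{transpose} and \eqref{cont} show that $D_S=D\cap t^j\B_n$. They also show that if $f\in D_S$ has leading term $t^j\bar f$, then $\pair{1_h,f}$ has the same leading term. This gives a map
\[D_S\to\mathrm{Hom}_{Z_M}(\HH_h\otimes_R\kk,\O^\la),\qquad f\mapsto(\xi\mapsto\xi\bar f).\]
It is surjective on stalks. Indeed, by (G1) and Lemma \ref{inj}, the stalks of $t^{j+1}\B_n$ are injective over $Z$. So $t^j\bar f$ lifts to a $\lambda$-eigenvector of $Z$, which we then project to the generalized $h_0$-eigenspace of $\Theta$.

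The ring $\HH_h\otimes_R\kk$ is filtered by the ideals spanned by initial segments of the basis $(\xi_\eta)$. The corresponding maps $\sigma_\eta$ are given by $f\mapsto t^j\xi_\eta\bar f$. The functor $\mathrm{Hom}_{Z_M}(-,\O^\la)$ is exact by Lemma \ref{inj}, so these maps are surjective.

Now suppose that $S$ is followed by incomparable elements $\eta,\eta'$. Both $\sigma_\eta$ and $\sigma_{\eta'}$ are defined on $D_S$. For either order of $\eta$ and $\eta'$, surjectivity at these two steps is equivalent to surjectivity of the pair $(\sigma_\eta,\sigma_{\eta'})$ on $D_S$. So surjectivity is preserved by the exchange.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Fil^iD=D_{\{\ell<i\}}$. Then $\Fil^0D=D$, and $\Fil^iD=0$ for large $i$ by the last formula of Proposition \ref{transpose}. By Proposition \ref{onto}, the $\sigma_\eta$ identify $\gr^iD$ with the stated direct sum. Since $N_AA_{\leq i}\subset A_{\leq i-1}$, Proposition \ref{transpose} and Lemma \ref{principle} give $N\Fil^iD\subset\Fil^{i+1}D$.

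Let $f\in\Fil^iD$ and $\ell(\eta')=i+1$. On a flat chart,
\[\pair{\one_{\eta'},Nf}=\pair{N_A\one_{\eta'},f}=\sum_{\ell(\eta)=i}\pair{c_{\eta,\eta'},f}.\]
By Proposition \ref{edge} and \eqref{lead}, it follows that
\[\sigma_{\eta'}(Nf)=\sum_{\eta\to\eta'}\frac{\Gamma^*(\nu')}{\Gamma^*(\nu)}\,I_{\nu,\nu'}\,\sigma_\eta(f).\]
This is the required formula on flat charts. By Lemma \ref{principle}, a map between these sheaves is determined by its restrictions to flat charts. So the components that do not belong to arrows vanish, and $I_{\nu,\nu'}$ has a unique extension, for which the formula holds everywhere.
\end{proof}

\begin{remark}
The group $K_p$ permutes the frames. Hence the filtration, the isomorphisms $\sigma_\eta$ and the operators $I_{\nu,\nu'}$ are $K_p$-equivariant. They also commute with $\Theta$.
\end{remark}

\section{Applications to automorphic bundles and cohomology}\label{app}

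In the first two results $\lambda$ is regular. Then $e_\eta=1$ for all $\eta$, and the proof of Proposition \ref{edge} gives \eqref{shape} and \eqref{r} for any $w$ with $w\eta=H$. We keep the notation of that proof, and we use that $N_{\eta,\eta'}=t^k[c_{\eta,\eta'}]$ on flat charts.

\begin{proof}[Proof of Corollary \ref{long}]
Put $\Delta_j=\sum F_{i_1}\cdots F_{i_j}\one E^{i_j}\cdots E^{i_1}\in\U(R_\eta)$. After specialization, $[\Delta_j]=\Delta^j$.

Over $K$, the module $V(\tilde\nu)$ is the direct sum of the eigenspaces $V_\gamma$ of $Z_M$ with eigenvalues $\tilde\nu-\gamma$, where $\gamma$ runs over the weights of $S(\n_+)$. Comparing the Casimir elements of $\g$ and $\m$, we see that $\sum F_iE^i$ acts on $V_\gamma$ by $\frac12(|\tilde\nu|^2-|\tilde\nu-\gamma|^2)$. Since $\beta$ is long, the only way to write $j\beta$ as a sum of $j$ roots is $\beta+\dots+\beta$. So $\n_+V_{j\beta}\subset V_{(j-1)\beta}$ by (A2). By induction on $k$, the operator $\Delta_k^\sharp\mathsf S$ acts on $V_{k\beta}$ by
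\[\prod_{j=1}^kj\,(\pair{\tilde\nu,\beta^\vee}-j)=\epsilon_\alpha\,\omega,\qquad \omega\in R^\times,\quad\omega\equiv k!\,(k-1)! .\]

We claim that $\gamma=k\beta$ is the only weight of $S^k(\n_+)$ with $\nu-\gamma\in W_M\nu'$. Suppose that $\nu-\gamma=s\nu'$ with $1\neq s\in W_M$. Then $s\nu'-\nu'\in\Z\Phi_M$, so $s$ lies in the Weyl group of $\Phi_M\cap\Phi_\nu$ \cite[3.4]{Hum}. Both $\nu$ and $\nu'$ are strictly dominant for the positive system $\Psi\cap\Phi_M$ of this root system. Therefore
\[|\gamma|^2=|k\beta|^2+2(\nu,\nu'-s\nu')>2k^2,\]
which is impossible for a sum of $k$ roots.

Let $\pr$ be the projector, defined over $R$ by (A2), onto the part of depth $k$ on which $Z_M$ has eigenvalue $\nu'$ modulo $\epsilon$. By the claim, its image over $K$ is $V_{k\beta}$. So $c'=\omega^{-1}\pr\,\Delta_k$ satisfies $c'^\sharp\mathsf S=\epsilon_\alpha\pr$. As $\mathsf S$ is $\m$-linear and invertible over $K$, we also have $\mathsf Sc'^\sharp=\epsilon_\alpha\pr$. Modulo $\q$, the map $c'^\sharp$ thus takes values in $\ker\mathsf S$ and kills the image of $\mathsf S$. So it is a multiple of $\iota\circ\one^\sharp\circ\iota^\vee$. Finally $c'^\sharp\phi=\pr\,v\equiv v\equiv\tilde c^\sharp\phi$ by \eqref{r}. Hence $c'\equiv\tilde c$, and the corollary follows on putting $\epsilon=0$.
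\end{proof}

Now suppose that $\lambda-\rho$ is the highest weight of an algebraic representation of $G$. For an arrow, choose $w$ so that $\nu$, and hence $\nu'$, is $M$-\emph{dominant}. Let $\Lambda_\nu$ be the irreducible representation of $M$ of highest weight $\nu-\rho$, with its contravariant form. The embedding $\iota$ induces an $M$-equivariant map
\[\textstyle\sum_i\mathsf F_i\otimes\iota_i:\Lambda_{\nu'}\to S^k(\n_-)\otimes\Lambda_\nu,\]
where $(\mathsf F_i)$ is a basis of weight vectors of $S^k(\n_-)$. Let $\iota_i^t$ be the adjoint of $\iota_i$. In the coordinates of a flat chart, the BGG operators attached to this map on the Shimura variety and on the flag variety are
\[\delta=\sum_i\iota_i^t\,\partial_x^{\mathsf F_i},\qquad\overline\delta=\sum_i\iota_i^t\,\partial_y^{\tau\mathsf F_i}.\]
Let $a(x)$ and $a'(y)$ be analytic $\Lambda_\nu$-valued functions over $\kk$. They represent a section of an automorphic vector bundle and a section of an equivariant bundle on the flag variety. Their contraction $(a,ma')$ is a section of $\O^{\la,\nu}$.

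\begin{cor}\label{bgg}
With these choices, for long and short roots alike,
\[N_{\eta,\eta'}\,(a,ma')=\frac{\Gamma^*(\nu')}{\Gamma^*(\nu)}\;t^k\,(\delta a,\,m\,\overline\delta a').\]
\end{cor}
\begin{proof}
Write $\tilde c\equiv\sum\mathsf F_iX_{ij}\one\,\tau(\mathsf F_j)$, with $X_{ij}\in U(\m)\otimes R$. Write also $\iota v_{\tilde\nu'}=\sum\mathsf F_i\otimes v_i$. Consider \eqref{shape} on the weight space of $\iota v_{\tilde\nu'}$. It says that
\[\sum_jX_{ij}u_j\equiv r\Bigl(\sum_j(u_j,v_j)\Bigr)v_i\]
whenever each $u_j\in V_M(\tilde\nu)$ has the weight dual to $\mathsf F_j$ in this weight space, that is, the weight of $v_j$. This identity has no denominators other than those of $r$, and $r$ is a unit of $R/\q$. So we may put $\epsilon=0$ and pass to the quotient $\Lambda_\nu$. From now on $r$ denotes the value $\Gamma^*(\nu')/\Gamma^*(\nu)$.

The matrices $(X_{ij})$ and $(r\,\iota_i\iota_j^t)$ define $M$-equivariant maps into the $\Lambda_{\nu'}$-isotypic part of $S^k(\n_-)\otimes\Lambda_\nu$. We have just seen that they agree in weight $\nu'-\rho$, so they are equal. Therefore
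\[[c_{\eta,\eta'}]\,(a,ma')=r\sum_i\bigl(\partial_x^{\Ad(m)\mathsf F_i}a,\ m\,\iota_i\,\overline\delta a'\bigr)=r\,(\delta a,m\,\overline\delta a'),\]
where the last step uses the $M$-invariance of $\sum\mathsf F_i\otimes\iota_i$.
\end{proof}

The cohomology of $D$ is the group through which \cite{Pan,Qiu,J3} study the Fontaine operator of completed cohomology. Applying $H^j$ to Theorem \ref{main} gives the following statement, in which $\lambda$ is again arbitrary.

\begin{cor}\label{coh}
There is a spectral sequence
\[E_1^{i,j-i}=\bigoplus_{\eta\in\Xi,\ \ell(\eta)=i}H^j(\X_{K^p},\O^{\la,\nu_\eta})(h_0-h_\eta)\ \Longrightarrow\ H^j(\X_{K^p},D).\]
The Fontaine operator acts on it, raising $i$ by one. Its action on the first page is
\[\sum_{\eta\to\eta'}\frac{\Gamma^*(\nu')}{\Gamma^*(\nu)}\,H^j(I_{\nu,\nu'}).\]
\end{cor}

For modular curves and $j=1$, this is the identity $N_k^1=\frac1{k!\,(k-1)!}I^1_{k-1}$ of \cite{Qiu} on the decompleted sheaves.

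\end{document}
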